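\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[]{Lieb--Liniger model and eigenstate thermalization: \\ typical off-diagonal matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this work we study matrix elements of local operators between two eigenstates of the Lieb--Liniger model drawn independently from one macrostate. Numerical data of Essler and de Klerk suggest the behaviour $\exp(-aL\log L-LM)$ in volume $L$, with $M$ following a Fr\'echet law. We settle this question for the impenetrable gas: the scaling holds with an explicit constant $a$, and $M$ converges to a weighted sum of centred $\chi^2$ variables, which is not a Fr\'echet law. At every finite repulsive coupling we prove the upper bound with the same constant, for the Bose field and for the density. For compactly supported macrostates and almost every large coupling, we show that this constant is optimal and that a Fr\'echet limit is again impossible.
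\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relaxation of an isolated quantum system is governed by the matrix elements of local operators between its highly excited eigenstates. Little can be proved about these numbers for a generic interacting system. Integrable models offer exact formulae for them, but the formulae involve a number of Bethe roots proportional to the volume. Finding their typical size is therefore an asymptotic problem about large random determinants.

\subsection{Eigenstate thermalization}
According to the \emph{Eigenstate Thermalization Hypothesis} (ETH) \cite{De,Sr}, off-diagonal matrix elements in a chaotic system of length $L$ have size $e^{-O(L)}$, with a rate set by the entropy. Exact diagonalization indicates that interacting integrable systems have different statistics \cite{LMVR}. This raises the question of what replaces the ETH in such systems.

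\subsection{Form factors}
The Lieb--Liniger model \cite{LL} is a natural place to ask this question, since all its Bethe roots are real for repulsive coupling \cite{YY}. Norms \cite{Ko} and matrix elements, or \emph{form factors}, of the density \cite{Sl} and of the Bose field \cite{KKS,CCS} are given by determinants. Their large-volume behaviour has been studied for states differing by finitely many excitations, both near the ground state \cite{SPCI} and at positive entropy \cite{DP}. Two typical states of one macrostate, however, differ in a number of places proportional to $L$.

\subsection{Statistics of matrix elements}
Essler and de Klerk \cite{EK} evaluated these determinants numerically on random pairs of eigenstates. Within one macrostate they found
\begin{equation}\label{EK}
|\langle\mu|\mathcal O|\lambda\rangle|^2=\exp(-aL\log L-LM),
\end{equation}
where $a$ is determined by the macrostate and the distribution of $M$ is well fitted by a Fr\'echet law. They observed this at finite coupling and also for the Bose field of the impenetrable gas. Rottoli and Alba \cite{RA} studied the Heisenberg chain and fitted a Gumbel law instead. Orlov, Sharipov and Ilievski \cite{OSI} also found Gumbel statistics, numerically, in the quantum Benjamin--Ono hierarchy. They explained the factor $\log L$ through an exact computation for special staircase-shaped states of that model. To our knowledge, no proof of \eqref{EK} for random eigenstates has been given, and the law of $M$ has not been derived, even in the impenetrable case.

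\subsection{This work}
Let $\rho_p$ and $\rho_h$ be the densities of particles and holes of the macrostate, and set
\begin{equation}\label{aconst}
a=2\int\frac{\rho_p(\lambda)\rho_h(\lambda)}{\rho_p(\lambda)+\rho_h(\lambda)}\,\dd\lambda .
\end{equation}
For the sampling of Definition \ref{ens} we prove the following.
\begin{itemize}
\item In the impenetrable gas, \eqref{EK} holds with the constant \eqref{aconst} and $M$ has an explicit limit law, which is not of Fr\'echet type (Theorem \ref{TG}). This includes the canonical Gibbs ensemble.
\item At every finite coupling, the squared form factors of the field and of the density are at most $\exp(-aL\log L+O(L))$ in probability (Theorem \ref{UP}). They are thus smaller than any exponential in $L$.
\item For compactly supported macrostates and almost every large coupling, \eqref{aconst} is the only possible constant in \eqref{EK}, and $M$ cannot converge to a Fr\'echet law (Corollary \ref{NOF}). On average over the coupling, the matching lower bound holds with a probability that approaches one at strong coupling (Theorem \ref{LOW}).
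\end{itemize}
We do not prove that the lower bound holds with probability tending to one at a fixed finite coupling.

The obstacle at finite coupling is a determinant with poles, whose entries are only bounded by $e^{O(\sqrt L)}$ away from them. We bound it from above by moving one state into the complex plane, and from below by making the coupling complex. The use of subharmonicity for averaged lower bounds is in the spirit of Herman's method \cite{He}.

\subsection{Outline}
Section \ref{sec:MOD} defines the ensemble and puts both form factors in a common form. Section \ref{sec:FL} describes the fluctuations of the quantum numbers, which suffice to treat the impenetrable gas in Section \ref{sec:TG}. In Section \ref{sec:EN} we compute the logarithmic energy of the interacting Bethe roots. The upper and lower bounds are proved in Sections \ref{sec:UP} and \ref{sec:LOW}, and Section \ref{sec:CON} contains concluding remarks. A probabilistic lemma is proved in Appendix \ref{app}.

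\section{Lieb--Liniger model's eigenstates and form factors}\label{sec:MOD}

In this section we fix conventions and state the published formulae on which our analysis rests.

\subsection{Bethe states}
Consider $N$ bosons on a ring of length $L=2\pi n$, with Hamiltonian $-\sum_j\partial_j^2+2c\sum_{j<k}\delta(q_j-q_k)$ and $0<c\le\infty$. Write
\[
g=1/c,\qquad \theta(u)=2\arctan(gu),\qquad K(u)=\theta'(u)=\frac{2c}{u^2+c^2}.
\]
Let $\delta=0$ for odd $N$ and $\delta=\frac12$ for even $N$. Eigenstates are labelled by points $x_1<\dots<x_N$ of $n^{-1}\Z$, the usual quantum numbers being $nx_j+\delta$. The Bethe roots $\lambda_1<\dots<\lambda_N$ form the unique real solution \cite{YY} of
\begin{equation}\label{BE}
z(\lambda_j)=x_j,\qquad z(u):=u-\frac\delta n+\frac1L\sum_k\theta(u-\lambda_k).
\end{equation}
The Gaudin matrix is $\mathcal G_{jk}=\delta_{jk}\big(L+\sum_lK(\lambda_j-\lambda_l)\big)-K(\lambda_j-\lambda_k)$. Since $\mathcal G-L$ is a weighted graph Laplacian,
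\begin{equation}\label{Gau}
L^N\le\det\mathcal G\le(L+2N/c)^N .
\end{equation}
The Jacobian of \eqref{BE} is $\mathcal G/L$, so the roots are real-analytic in $g\in[0,\infty)$.

We study $\F=\langle\mu|\mathcal O|\lambda\rangle$ between normalized eigenstates. The operator is either the field $\mathcal O=\Psi(0)$, for which we set $d=1$, or the density $\mathcal O=\Psi^\dagger(0)\Psi(0)$, for which $d=0$. The second state has $\tilde N=N-d$ particles, labels $y_k$ and roots $\mu_k$. All its other attributes carry a tilde.

\subsection{Macrostates}
A \emph{profile} is a $C^1$ function $\varrho\colon\R\to[0,1]$ such that $\varrho+|\varrho'|\le Ce^{-\beta|x|}$ for some $\beta>0$, and
\[
\chi:=\int\varrho(1-\varrho)\,\dd x>0 .
\]
It gives the fraction of occupied quantum numbers. In the customary notation, $\varrho=\rho_p/(\rho_p+\rho_h)$ and $\dd x=2\pi(\rho_p+\rho_h)\dd\lambda$. Hence \eqref{aconst} reads $a=\chi/\pi$.

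\begin{defi}[Random pair of eigenstates]\label{ens}
Let $N=\lfloor n\int\varrho\rfloor$. Under $\PP_0$, let $\eta_m,\tilde\eta_m$ $(m\in\Z)$ be independent Bernoulli variables with means $p_m=\varrho((m+\delta)/n)$ and $\tilde p_m=\varrho((m+\tilde\delta)/n)$. Let $\PP$ be $\PP_0$ conditioned on $\sum\eta_m=N$ and $\sum\tilde\eta_m=\tilde N$. We take $\{x_j\}=\{m/n:\eta_m=1\}$ and $\{y_k\}=\{m/n:\tilde\eta_m=1\}$, and define
\begin{equation}\label{M}
M_n:=-\frac1n\log|\F|^2-2\chi\log(\pi n).
\end{equation}
\end{defi}

Up to an increasing affine map, $M_n$ is the variable $M$ of \eqref{EK} with $a=\chi/\pi$.

\begin{rema}
As in \cite{EK}, quantum numbers are drawn according to a prescribed profile; that paper uses a sequential algorithm in place of conditioning. For $c=\infty$ and a Fermi--Dirac profile, each of our two states follows exactly the canonical Gibbs distribution.
\end{rema}

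\subsection{Determinantal representation}
For $c<\infty$ introduce $\nu=\sum_j\delta_{\lambda_j}-\sum_k\delta_{\mu_k}$ and the momentum transfer $P=\int u\,\dd\nu(u)$. By \eqref{BE}, $P$ does not depend on $c$. Define
\begin{gather*}
R(u)=\frac{\prod_k(u-\mu_k)}{\prod_j(u-\lambda_j)}=R(\infty)+\sum_j\frac{r_j}{u-\lambda_j},\\
s(u)=\ii\,[R(u+\ii c)-R(u-\ii c)]=\sum_kK(u-\lambda_k)\,r_k .
\end{gather*}
Separating the modulus and the phase of $R(u+\ii c)$ for real $u$, we find
\begin{equation}\label{sphi}
\begin{gathered}
s(u)=2\mathcal A(u)\sin\Big(\varphi(u)+\frac{\pi d}2\Big),\qquad \varphi(u)=-\int\arctan\big(g(u-v)\big)\,\dd\nu(v),\\
\mathcal A(u)=g^d\exp\Big(-\frac12\int\log\big(1+g^2(u-v)^2\big)\,\dd\nu(v)\Big).
\end{gathered}
\end{equation}
Since $\varphi=\pi n(\tilde z-z)+\pi(\tilde\delta-\delta)$ and $nz(\lambda_j)\in\Z$,
\begin{equation}\label{Sj}
S_j:=2\sin\Big(\varphi(\lambda_j)+\frac{\pi d}2\Big)=\pm2\sin\big(\pi n\tilde z(\lambda_j)\big).
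\end{equation}
Finally, let $\Delta$ be the Vandermonde determinant, $\ell_t(u)=\log|u+\ii t|$ and $\hat K=K-2/c$.

\begin{prop}[Form factors]\label{FF}
Suppose that all $S_j$ are non-zero. Then
\begin{equation}\label{ff}
|\F|^2=\frac{c^{2-d}}{4}\,\frac{\Delta(\lambda)^2\Delta(\mu)^2}{\prod_{j,k}(\lambda_j-\mu_k)^2}\;e^{-\iint\ell_c(u-v)\,\dd\nu\,\dd\nu}\;\frac{D^2\prod_jS_j^2}{\det\mathcal G\,\det\tilde{\mathcal G}},
\end{equation}
where
\[
D:=\det\Big(\delta_{jk}-\frac{r_j}{s(\lambda_j)}\hat K(\lambda_j-\lambda_k)\Big)_{j,k=1}^N .
\]
\end{prop}

\begin{proof}
By \eqref{Sj}, no $\lambda_j$ equals a $\mu_k$. Put $\mathsf L_{jk}=s(\lambda_j)\delta_{jk}-r_jK(\lambda_j-\lambda_k)$ and $b_k=K(\lambda_N-\lambda_k)$. We use the field form factor as given in \cite[(17), (38)--(41)]{CCS}, and the density form factor of \cite{Sl} as given in \cite[(2.8), (2.12)--(2.14)]{DP}. In our notation both read
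\[
|\F|^2=\frac{\Delta(\lambda)^2\Delta(\mu)^2}{\prod_{j,k}(\lambda_j-\mu_k)^2}\,
\frac{\prod_{j<k}((\lambda_j-\lambda_k)^2+c^2)}{\prod_{j<k}((\mu_j-\mu_k)^2+c^2)}\,
\frac{\Theta^2}{\det\mathcal G\det\tilde{\mathcal G}},\qquad
\Theta=P^{1-d}\,\frac{\det(\mathsf L+rb^T)}{s(\lambda_N)} .
\]
For $d=1$, the last row of $\mathsf L+rb^T$ is $(0,\dots,0,s(\lambda_N))$, so $\Theta$ is the determinant of order $N-1$ in \cite{CCS} up to sign.

We have $\mathsf Lr=0$ and $\mathbf 1^T\mathsf L=0$; the first identity is also used in \cite{Sl,PC}. Hence the adjugate of $\mathsf L$ is $\tau\,r\mathbf 1^T$ for a scalar $\tau$, and $\det(\mathsf L+rw^T)=\tau(w^Tr)(\mathbf 1^Tr)$ for every vector $w$. Since $b^Tr=s(\lambda_N)$ and $\mathbf 1^Tr=P^{1-d}$,
\[
\Theta=\tau(\mathbf 1^Tr)^2=\frac c2\det\Big(\mathsf L+\frac2c\,r\mathbf 1^T\Big)=\frac c2\,D\prod_jS_j\,|R(\lambda_j+\ii c)| .
\]
Collecting the products gives \eqref{ff}.
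\end{proof}

\begin{rema}\label{iso}
As $g\to0$ we have $\varphi(\lambda_j)=g(P-d\lambda_j)+O(g^3)$. If $P\ne0$, the analytic functions $S_j$ therefore vanish only at isolated values of $c$.
\end{rema}

\section{Fluctuations of the quantum numbers}\label{sec:FL}

Nothing in this section depends on the coupling. Throughout the paper $n$ is large, $\jp x=1+|x|$, and $O_\PP$, $o_\PP$ refer to bounds in probability. We use the following classical facts (compare \cite{Ha}), which are proved in Appendix \ref{app}.

\begin{lem}[Conditioning]\label{cond}
\emph{(i)} $\PP\le Cn\,\PP_0$.

\emph{(ii)} If $X\ge0$ does not depend on the variables $\eta_m,\tilde\eta_m$ in some residue class of $m$ modulo $3$, then $\E X\le C\,\E_0X$.

\emph{(iii)} For continuous $f$ of compact support, $n^{-1/2}\sum_mf(m/n)(\eta_m-p_m)$ converges in law under $\PP$ to a centred Gaussian of variance $\min_{b\in\R}\int(f-b)^2\varrho(1-\varrho)$. The same holds for $\tilde\eta$.
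\end{lem}

\subsection{The limit law}
Let $\dd\sigma=2\varrho(1-\varrho)\dd x$ and let $L^2_0(\sigma)$ be the space of functions of mean zero. The Hilbert--Schmidt operator $\mathcal K$ on $L_0^2(\sigma)$ is defined by
\[
(f,\mathcal Kf)=-\iint\log|x-y|\,f(x)f(y)\,\dd\sigma\,\dd\sigma=\int_0^\infty\Big|\int e^{\ii tx}f\,\dd\sigma\Big|^2\frac{\dd t}t .
\]
It is positive, with eigenvalues $\kappa_1\ge\kappa_2\ge\dots>0$ and orthonormal eigenfunctions $e_i$. Parseval's identity and the Riemann--Lebesgue lemma give
\begin{equation}\label{trace}
\sum_i\kappa_i=\int_0^\infty\Big(2\chi-\frac{|\hat\sigma(t)|^2}{2\chi}\Big)\frac{\dd t}t=\infty,\qquad\text{whereas}\qquad\sum_i\kappa_i^2<\infty .
\end{equation}
With independent standard Gaussian variables $\gamma_i$, set
\begin{equation}\label{U}
U:=\frac1{2\chi}\iint\log|x-y|\,\dd\sigma\,\dd\sigma+\sum_{i\ge1}\kappa_i(\gamma_i^2-1).
\end{equation}
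Its discrete counterpart is built from $\zeta_m=\eta_m-\tilde\eta_m$:
\[
U_n:=-\frac1n\sum_{m\ne m'}\zeta_m\zeta_{m'}\log\Big|\frac{m-m'}n\Big| .
\]

\subsection{Counting functions}
Let $\Gamma(x)=\int_{-\infty}^x\varrho\big/\int\varrho$. The signed measure $\xi=\sum_j\delta_{x_j}-N\Gamma'\dd x$ has total mass zero, and we call its distribution function $H$. Let $h$ be the piecewise linear function that agrees with $H/\sqrt n$ on $n^{-1}\Z$. Let $\mathbb B$ be the closure of $C_c^\infty(\R)$ in the norm
\[
\|f\|=\sup_x\,\jp x^3\Big(|f(x)|+\sup_{0<|t|\le1}\frac{|f(x+t)-f(x)|}{|t|^{1/4}}\Big).
\]
All our error terms are controlled by the random variable $B:=1+\|h\|+\|\tilde h\|$.

\begin{prop}[Joint convergence]\label{conv}
The vector $(h,\tilde h,P/\sqrt n,U_n)$ converges in law in $\mathbb B^2\times\R^2$ to $(h_\infty,\tilde h_\infty,\varpi,U)$. Here $h_\infty$, $\tilde h_\infty$ and the $\gamma_i$ are jointly centred Gaussian, and $\varpi=\sum_ib_i\gamma_i$ with $0\ne(b_i)\in\ell^2$. Moreover, $\sum_m\zeta_m^2=2\chi n+O_\PP(\sqrt n)$.
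\end{prop}

\begin{proof}
We follow the usual approximation scheme for degenerate $U$-statistics \cite{DM}. Put $w_m=e^{-\beta|m|/n}$, so that $\E_0\zeta_m=O(w_m/n)$. Split each sum according to the residues of its indices modulo $3$. Lemma \ref{cond}(ii) then gives
\begin{align*}
\E\Big|\frac1{\sqrt n}\sum_mf(\tfrac mn)(\eta_m-p_m)\Big|^2&\le\frac Cn\sum_mf(\tfrac mn)^2w_m,\\
\E\Big|\frac1n\sum_{m\ne m'}\mathsf k(\tfrac mn,\tfrac{m'}n)\zeta_m\zeta_{m'}\Big|^2&\le\frac C{n^2}\sum_{m\ne m'}\mathsf k(\tfrac mn,\tfrac{m'}n)^2w_mw_{m'} .
\end{align*}
In the same way, $\sum f(m/n)^2\zeta_m^2$ differs from its $\PP_0$-mean by $O_\PP(\sqrt n)$ for bounded $f$. This proves the last assertion.

The first inequality extends Lemma \ref{cond}(iii) to piecewise continuous $f$ of polynomial growth. This gives the finite-dimensional convergence of $h$ and $\tilde h$. Also, $n^{-1/2}\sum f(m/n)\zeta_m$ converges to a Gaussian $X(f)$ of variance $\|\Pi f\|^2_{L^2(\sigma)}$, where $\Pi$ projects onto $L_0^2(\sigma)$. We set $\gamma_i=X(e_i)$. Since $P=\sum\zeta_m\,m/n+O(1)$, we get $\varpi=X(x\mapsto x)$, which has positive variance.

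For $\mathsf k=f\otimes f$ with $f$ continuous and compactly supported, the off-diagonal quadratic form converges to
\[
X(f)^2-\int f^2\dd\sigma=\big[X(f)^2-\E X(f)^2\big]-\frac1{2\chi}\Big(\int f\dd\sigma\Big)^2 .
\]
Linear combinations of such kernels approximate $-\log|x-y|$ in $L^2(e^{-\beta|x|-\beta|y|}\dd x\,\dd y)$. The second inequality and the isometry for double Wiener integrals then yield $U_n\to U$, jointly with the linear statistics.

It remains to prove tightness of $h$ and $\tilde h$. For $x>0$ we express $H(x)$ through the sites to the right of $x$, which is possible because $\xi$ has mass zero. Rosenthal's inequality and Lemma \ref{cond}(ii) give, for $|x-y|\le1$,
\[
\E|h(x)|^8\le Ce^{-\beta|x|},\qquad \E|h(x)-h(y)|^8\le Ce^{-\beta|x|}|x-y|^4 .
\]
By Kolmogorov's criterion, the $C^{1/3}$ norm of $h$ on $[l,l+1]$ has eighth moment at most $Ce^{-\beta|l|}$. This implies tightness in $\mathbb B$.
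\end{proof}

In particular $B$ is tight, and the event
\[
\Omega_n=\Big\{\max_{j,k}(|x_j|,|y_k|)\le\log^2n,\quad B\le\log n,\quad P\ne0,\quad\big|\textstyle\sum\zeta_m^2-2\chi n\big|\le n^{2/3}\Big\}
\]
has probability tending to one. The first condition follows from Lemma \ref{cond}(i).

\begin{lem}[Lower tail]\label{tail}
There are $B_0,b_0>0$ such that, for every $T$,
\[
\liminf_n\PP\big(B<B_0,\ |P|>b_0\sqrt n,\ U_n<-T\big)>0 .
\]
Moreover, $U$ is not bounded from below.
\end{lem}

\begin{proof}
The conditions are open, so it suffices to consider the limit in Proposition \ref{conv}. Write $\mathbf h=(h_\infty,\tilde h_\infty)$, with the sum of the two norms. Choose $i_0$ with $b_{i_0}\ne0$ and put $b_0=|b_{i_0}|/4$. For $k\ge i_0$ consider the event
\[
1<\gamma_{i_0}<2,\qquad\sum_{i\le k,\,i\ne i_0}\gamma_i^2<\min\Big(1,\ b_0^2\Big/\sum_{i\ge1}b_i^2\Big),
\]
which has positive probability. On it, $\mathbf h_k:=\sum_{i\le k}\gamma_i\,\E(\gamma_i\mathbf h)$ has norm at most $3(\E\|\mathbf h\|^2)^{1/2}$, and
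\[
\Big|\sum_{i\le k}b_i\gamma_i\Big|>3b_0,\qquad\sum_{i\le k}\kappa_i(\gamma_i^2-1)\le5\kappa_1-\sum_{i\le k}\kappa_i .
\]
The remainders $\mathbf h-\mathbf h_k$, $\sum_{i>k}b_i\gamma_i$ and $\sum_{i>k}\kappa_i(\gamma_i^2-1)$ are jointly independent of $\gamma_1,\dots,\gamma_k$. For large $k$, Markov's inequality bounds them by $8\,\E\|\mathbf h\|$, $b_0$ and $1$ respectively, with probability at least $\frac12$. This fixes $B_0$ independently of $k$. By \eqref{trace}, taking $k$ large makes $U<-T$.
\end{proof}

\section{The impenetrable gas}\label{sec:TG}

We begin with the case $c=\infty$, which can be solved completely. Only the field is of interest here, as the density connects states differing in at most one quantum number.

\begin{thm}[Limit law]\label{TG}
Let $c=\infty$ and $\mathcal O=\Psi(0)$. For every profile, $M_n$ converges in law to the variable $U$ of \eqref{U}.
\end{thm}

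\begin{proof}
The roots are $\lambda_j=x_j+\delta/n$ and $\mu_k=y_k+\tilde\delta/n$, with $\delta-\tilde\delta=\pm\frac12$. The limit of \eqref{ff} as $c\to\infty$, also recorded in \cite[(59)]{EK}, is
\[
|\F|^2=\frac{4^{N-1}}{L^{2N-1}}\,\frac{\Delta(\lambda)^2\Delta(\mu)^2}{\prod_{j,k}(\lambda_j-\mu_k)^2}.
\]
Put $a_0=-\log2$ and $a_k=\log|1\pm\frac1{2k}|$ for $k\ne0$, and let $Z=\sum_{m,m'}\eta_m\tilde\eta_{m'}a_{m-m'}$. Using $\sum\zeta_m=1$ we obtain the identity
\begin{equation}\label{exact}
\log|\F|^2=-(2N-2)\log\pi-\log L-nU_n+\Big(1-\sum_m\zeta_m^2\Big)\log n-2Z .
\end{equation}

We have $a_k=\pm\frac1{2k}+O(k^{-2})$, and Wallis' product gives $\sum_{|k|\le l}a_k\to-\log\pi$ as $l\to\infty$. By antisymmetry, the term $\pm\frac1{2k}$ contributes $O(\log n)$ to $\E_0Z$. Hence $\E_0Z=-n\log\pi\int\varrho^2+o(n)$. Splitting the indices modulo $3$ divides $Z$ into nine parts, each of $\PP_0$-variance $O(n\log^2n)$. By Lemma \ref{cond}(ii), $Z=\E_0Z+o_\PP(n)$.

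Inserting this in \eqref{exact}, with $N=n\int\varrho+O(1)$, gives $M_n=U_n+o_\PP(1)$. Proposition \ref{conv} completes the proof.
\end{proof}

\begin{rema}
A Fr\'echet law, with any location, scale and shape, is bounded from below and has a power-law upper tail. The variable $U$ has neither property. It is unbounded from below by Lemma \ref{tail}, and $\E e^{tU}<\infty$ for all $t<1/(2\kappa_1)$.
\end{rema}

\begin{rema}
The centred Gumbel law is the law of the series in \eqref{U} with weights $\frac12,\frac12,\frac14,\frac14,\frac16,\frac16,\dots$. This may account for the Gumbel fits of \cite{RA,OSI}, although we prove nothing about the models considered there.
\end{rema}

\section{Logarithmic energy of the Bethe roots}\label{sec:EN}

At finite coupling each root depends on all the quantum numbers of its state. In this section we show that this \emph{backflow} changes the logarithmic energy only at order $n$. Here and in Section \ref{sec:UP} we work on $\Omega_n$, and $c$ ranges over a compact interval $J\subset(0,\infty)$ on which constants may depend. Write
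\[
\ell=\ell_{1/n},\qquad W=\ell_c-\ell,\qquad\mathcal E=\iint W(u-v)\,\dd\nu(u)\,\dd\nu(v).
\]

\subsection{Regular measures}
We call a signed measure of mass zero \emph{regular} if its distribution function $G$ satisfies, for $|t|\le1$,
\begin{equation}\label{reg}
|G(x)|\le CB\sqrt n\,\jp x^{-3},\qquad|G(x+t)-G(x)|\le CB\sqrt n\,\jp x^{-3}(|t|+1/n)^{1/4}.
\end{equation}
The measures $\xi$ and $\tilde\xi$ are regular. Indeed, $H-\sqrt n\,h$ is bounded, and it is $O(e^{-\beta|x|})$ for $|x|>\log^2n+1$.

\begin{lem}[Potentials]\label{pot}
If $\omega$ is regular, $t\ge1/n$ and $|x-y|\le1$, then
\begin{gather*}
|\ell_t*\omega(x)|\le CB\sqrt n,\qquad|W*\omega(x)|\le CB\sqrt n\,\jp x^{-3},\\
|\ell*\omega(x)-\ell*\omega(y)|\le CB\sqrt n\,(|x-y|+1/n)^{1/4}\log n .
\end{gather*}
\end{lem}

\begin{proof}
For each of the even kernels $f=\ell_t,W$ we have
\[
f*\omega(x)=\int_0^\infty f'(u)\,[G(x-u)-G(x+u)]\,\dd u,\qquad|f'(u)|\le\frac C{u+1/n}.
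\]
Use the second bound of \eqref{reg} for $u\le\frac12$ and the first for $u\ge\frac12$, where also $|W'(u)|\le Cu^{-3}$. This gives the first two estimates. For the third, apply the second bound of \eqref{reg} for all $u$.
\end{proof}

\subsection{Backflow}
From \eqref{BE}, $z(u)-u$ and each of its derivatives are bounded, and $z'\ge1$. In particular, the roots of one state are at distance at least $1/(Cn)$ from each other.

\begin{lem}\label{back}
We have $\sum_{j\le\tilde N}|\lambda_j-\mu_j|\le CB\sqrt n$, and $|(z-\tilde z)^{(k)}|\le C_kB/\sqrt n$ for all $k\ge0$.
\end{lem}

\begin{proof}
Let $t_j=\lambda_j-\mu_j$. Subtracting the Bethe equations gives, for $j\le\tilde N$,
\begin{equation}\label{diff}
t_j+\sum_{k\le\tilde N}\vartheta_{jk}(t_j-t_k)=x_j-y_j+O(1/n),
\end{equation}
where $\vartheta_{jk}=\vartheta_{kj}\ge0$ are divided differences of $\theta/L$. Multiply by $\operatorname{sgn}t_j$ and sum over $j$. The double sum is non-negative, so $\sum|t_j|\le\sum|x_j-y_j|+C$.

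The last sum is the $L^1$ distance between the counting functions of $\{x_j\}_{j\le\tilde N}$ and $\{y_j\}$. It is at most $\|H\|_1+\|\tilde H\|_1+C\log^2n\le CB\sqrt n$. The bound on $z-\tilde z$ now follows from \eqref{BE}.
\end{proof}

Let $\omega$ be the measure with distribution function $H\circ z-\tilde H\circ\tilde z$. It is regular. The difference $\nu-\omega$ has density $(N\,\Gamma\circ z-\tilde N\,\Gamma\circ\tilde z)'$, which is $O(B\sqrt n\,e^{-\beta|x|})$ by Lemma \ref{back}. Since $0\le W(u)\le\frac12\log(1+c^2/u^2)$, Lemma \ref{pot} yields
\begin{equation}\label{Wnu}
|W*\nu(x)|\le CB\sqrt n\,\jp x^{-2},\qquad\mathcal E=\iint W\,\dd\omega\,\dd\omega+O(B^2n).
\end{equation}

\begin{prop}[Energy]\label{EN}
There are events $\Omega_n^J\subset\Omega_n$, of probability tending to one, on which
\[
\mathcal E=2\chi n\log n+nU_n+O(B^2n)\qquad\text{for all }c\in J .
\]
\end{prop}

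\begin{proof}
Write $[\omega_1,\omega_2]=\iint\ell(u-v)\,\dd\omega_1\,\dd\omega_2$.

\medskip\noindent\textbf{Step 1.}
After two integrations by parts, a kernel with bounded mixed derivative contributes $O(B^2n)$ when integrated against two regular measures. Thus $\mathcal E=-[\omega,\omega]+O(B^2n)$. Next,
\[
\ell(z(u)-z(v))-\ell(u-v)=\log\frac{z(u)-z(v)}{u-v}+O\Big(\frac1{1+n^2(u-v)^2}\Big).
\]
The first term has bounded mixed derivative. The second contributes $O(n)$, because $|\omega|$ has total mass $O(n)$ and mass $O(1)$ on each interval of length $1/n$. We may therefore replace $\omega$ by its image under $z$, which is $\xi-\Phi_*\tilde\xi$ with $\Phi=z\circ\tilde z^{-1}$. The same argument gives $[\Phi_*\tilde\xi,\Phi_*\tilde\xi]=[\tilde\xi,\tilde\xi]+O(B^2n)$. With $V=\ell*\xi$ we obtain
\begin{equation}\label{cross}
\mathcal E=-[\xi-\tilde\xi,\xi-\tilde\xi]+2\int(V\circ\Phi-V)\,\dd\tilde\xi+O(B^2n).
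\end{equation}

\medskip\noindent\textbf{Step 2.}
We have $\xi-\tilde\xi=\sum_m\zeta_m\delta_{m/n}-d\,\Gamma'\dd x$. By Lemma \ref{pot}, dropping the last term changes the bracket in \eqref{cross} by $O(B\sqrt n)$. Moreover $\ell(0)=-\log n$, and $\ell(k/n)=\log|k/n|+O(k^{-2})$ for $k\ne0$. Hence
\[
-[\xi-\tilde\xi,\xi-\tilde\xi]=\log n\sum_m\zeta_m^2+nU_n+O(n)=2\chi n\log n+nU_n+O(n).
\]
It remains to show that the integral in \eqref{cross} is $O(n)$.

\medskip\noindent\textbf{Step 3.}
Replacing $\tilde\xi$ by $\sum_m(\tilde\eta_m-\tilde p_m)\delta_{m/n}$ changes $\int f\,\dd\tilde\xi$ by a quadrature error of at most $C|f(0)|+C\int|f'|e^{-\beta|x|}\dd x$. By Plancherel's theorem, $V'$ has the same $L^2$ norm as the convolution of $\xi$ with $n/(1+n^2u^2)$. That convolution is $O(n)$ both in $L^1$ and in $L^\infty$, so $\|V'\|_2\le Cn$. The quadrature error for $f=V\circ\Phi-V$ is therefore $O(n)$. Sites with $|m|>n\log^2n$ contribute $O(1)$ on $\Omega_n$. We are left with
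\[
\Xi(\Phi)=\sum_{|m|\le n\log^2n}\big(V\circ\Phi-V\big)(m/n)\,(\tilde\eta_m-\tilde p_m).
\]

\medskip\noindent\textbf{Step 4.}
The map $\Phi$ depends on $\tilde\eta$, so we bound $\Xi$ uniformly. By Lemma \ref{back}, $|(\Phi-\mathrm{id})^{(k)}|\le C_kn^{-1/2}\log n$. Cut $[-\log^2n,\log^2n]$ into intervals of length about $n^{-1/50}$. On each, replace $\Phi-\mathrm{id}$ by its Taylor polynomial of degree $100$, with coefficients rounded to multiples of $n^{-3}$. This gives a map $\hat\Phi$ within $n^{-2}$ of $\Phi$, belonging to a deterministic family of at most $\exp(Cn^{1/50}\log^3n)$ maps. Since $|V'|\le Cn^2$, we have $\Xi(\Phi)=\Xi(\hat\Phi)+O(n)$.

Now fix $\hat\Phi$, and fix $\eta$ such that $\xi$ satisfies \eqref{reg} with $\log n$ in place of $B$. Lemma \ref{pot} gives $|V\circ\hat\Phi-V|\le n^{3/8}\log^3n$. By Hoeffding's inequality in the variables $\tilde\eta$,
\[
\PP_0\big(|\Xi(\hat\Phi)|>n\ \big|\ \eta\big)\le2\exp\big(-n^{1/4}/(C\log^8n)\big).
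\]
A union bound over the family and Lemma \ref{cond}(i) conclude the proof.
\end{proof}

\section{Upper bound at arbitrary coupling}\label{sec:UP}

The separation of the roots gives $\sum_{j,k}\ell(\lambda_j-\lambda_k)=\log\Delta(\lambda)^2-N\log n+O(n)$, and likewise for $\mu$. Together with \eqref{Gau}, this turns \eqref{ff} into
\begin{equation}\label{master}
\log|\F|^2=-\mathcal E+2\sum_{j,k}\big[\ell(\lambda_j-\mu_k)-\log|\lambda_j-\mu_k|\big]+2\log\Big|D\prod_jS_j\Big|+O(n).
\end{equation}
To estimate $D$ we use the rapid decay of the singular values $\mathsf s_1\ge\mathsf s_2\ge\dots$ of analytic kernels.

\begin{lem}\label{sv}
Let $T_l$ be finitely many operators with $\mathsf s_{k+1}(T_l)\le e^{X_l-\gamma k}$ for all $k\ge0$, where $X_l\ge1$ and $\gamma>0$. Then $\log|\det(1-\sum_lT_l)|\le C_\gamma\sum_lX_l^2$.
\end{lem}

\begin{proof}
We have $|\det(1-T)|\le\det(1+|T|)$, and $\det(1+|T+T'|)\le\det(1+|T|)\det(1+|T'|)$ by \cite{SS}. Finally, $\sum_{k\ge0}\log(1+e^{X-\gamma k})\le C_\gamma X^2$.
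\end{proof}

\begin{thm}[Superexponential suppression]\label{UP}
Let $\varrho$ be any profile and let $\mathcal O$ be the field or the density. On $\Omega_n^J$ we have $M_n\ge U_n-CB^2$ for all $c\in J$. In particular, for every $c\in(0,\infty)$,
\[
\lim_{T\to\infty}\ \limsup_{L\to\infty}\ \PP\Big(|\F|^2>\exp\big(-\tfrac\chi\pi L\log L+TL\big)\Big)=0 .
\]
\end{thm}

\begin{proof}
The form factor is continuous in $c$. By Remark \ref{iso}, we may thus assume that all $S_j$ are non-zero. For complex $\alpha$ with $|\alpha|<2$, and with the signs of \eqref{Sj}, define
\[
S_j(\alpha)=\pm2\sin\big(\pi n\tilde z(\lambda_j-\alpha/n)\big),\qquad
v_j(\alpha)=\frac{\prod_k(\lambda_j-\alpha/n-\mu_k)}{|R(\lambda_j+\ii c)|\prod_{k\ne j}(\lambda_j-\lambda_k)},
\]
and
\[
f(\alpha)=\frac{\det\big(S_j(\alpha)\delta_{jk}-v_j(\alpha)\hat K(\lambda_j-\lambda_k)\big)}{\prod_{j,k}(\lambda_j-\alpha/n-\mu_k)} .
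\]
Since $n\tilde z(\mu_k)\in\Z$, row $j$ vanishes whenever $\lambda_j-\alpha/n=\mu_k$. Hence $f$ is holomorphic. Formula \eqref{master} reads
\begin{equation}\label{f0}
\log|\F|^2=-\mathcal E+2\sum_{j,k}\ell(\lambda_j-\mu_k)+2\log|f(0)|+O(n).
\end{equation}

Let $|\alpha|=1$. In the strip $|\Im u|<c$, the imaginary parts of $\theta(u)$ and $u$ have the same sign. This gives $|\Im\alpha|\le|S_j(\alpha)|\le C$. Next compare each factor $\lambda_j-\alpha/n-\mu_k$ with $\lambda_j+\ii/n-\mu_k$, and each $\lambda_j-\lambda_k$ with $\lambda_j+\ii/n-\lambda_k$. The separation of the roots gives
\[
\log|v_j(\alpha)|\le\log\Big|\frac{R(\lambda_j+\ii/n)}{R(\lambda_j+\ii c)}\Big|+C\log n=W*\nu(\lambda_j)+C\log n .
\]

Write the matrix $v_j(\alpha)\hat K(\lambda_j-\lambda_k)/S_j(\alpha)$ as $\sum_lT_l$, where $T_l$ retains the rows with $\lambda_j\in[l,l+1)$. Only $O(\log^2n)$ integers $l$ occur. The functions $u\mapsto\hat K(u-\lambda_k)$ are holomorphic and uniformly bounded for $|\Im u|\le c/2$. On $[l,l+1]$ they are therefore approximated by polynomials of degree less than $i$ with error $Ce^{-\gamma i}$. This approximates $T_l$ by a matrix of rank at most $i$. By \eqref{Wnu}, Lemma \ref{sv} applies with
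\[
X_l=CB\sqrt n\,\jp l^{-2}+C\log n+\log(1/|\Im\alpha|).
\]
Consequently, the logarithm of the modulus of the numerator of $f$ has average at most $CB^2n$ over the unit circle.

Subharmonicity and Jensen's formula now give
\[
\log|f(0)|\le CB^2n-\sum_{j,k}\log\max\big(|\lambda_j-\mu_k|,1/n\big)\le CB^2n-\sum_{j,k}\ell(\lambda_j-\mu_k).
\]
Inserting this and Proposition \ref{EN} in \eqref{f0} proves the first assertion. The second follows because $U_n$ and $B$ are tight.
\end{proof}

\section{Lower bound at strong coupling}\label{sec:LOW}

A lower bound requires us to exclude large cancellations in $D$. For that we fix the quantum numbers and let $g=1/c$ be complex. In this section $\varrho$ has compact support. Constants $C$ depend only on $\varrho$, while $n$ is large in terms of the parameter $\eps$ below.

\subsection{Complex coupling}
Choose $q$ such that $\varrho$ vanishes outside $[1-q,q-1]$. For $|g|\le4\eps_0$ with $\eps_0$ small, \eqref{BE} is the fixed-point equation of a contraction on the polydisc $|\lambda_j|\le q$. The roots are therefore holomorphic in $g$, and they are distinct because $z(\lambda_j)=x_j$.

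In \eqref{diff} we now have $\vartheta_{jk}=O(|g|/n)$, so the first bound of Lemma \ref{back} persists. Thus, for $f$ holomorphic on $|v|\le q$,
\begin{equation}\label{lin}
\Big|\int f\,\dd\nu-d\,f(\lambda_N)\Big|\le CB\sqrt n\,\sup_{|v|\le q}|f'(v)| .
\end{equation}

Let $0<\eps\le\eps_0$ and $t_0=4q\eps$. We take $\eps_0$ so small that $t_0\le1/100$. For $|g|\le4\eps$ and $|gu|\le t_0$, formula \eqref{sphi} holds by analytic continuation, and \eqref{lin} gives
\begin{equation}\label{phase}
\begin{aligned}
\varphi(u)&=gP-d\arctan(gu)+O\big(|g|\eps^2B\sqrt n\big),\\
\log\big(\mathcal A(u)/g^d\big)&=O\big(1+|g|B\sqrt n\big).
\end{aligned}
\end{equation}
We assume that the momentum transfer is not too small:
\begin{equation}\label{hyp}
|P|\ge C_1\eps^2B\sqrt n .
\end{equation}
Here $C_1\ge1$ is chosen so that the error in the first line of \eqref{phase} is at most $|gP|/100$.

\begin{prop}[Averaged lower bound]\label{AV}
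On $\Omega_n$, condition \eqref{hyp} implies
\[
\int_0^{\eps/2}\log^-\Big|D\prod_jS_j\Big|\,\dd g\le C\eps B^2n,\qquad\text{where }\log^-=\max(-\log,0).
\]
\end{prop}

\begin{proof}
Let $\mathbb D=\{|g|<\eps,\ \Im g>0\}$. We bound $D$ from above on $\mathbb D$, and then find an interior point at which it is not too small.

\medskip\noindent\textbf{Step 1. Poles.}
The function $\varphi_j(g)=\varphi(\lambda_j)$ is real for real $g$, and $|\varphi_j-gP|\le|gP|/50$ for $|g|\le4\eps$. By Cauchy's estimate, $|\varphi_j'-P|\le|P|/2$ for $|g|\le\eps$. Hence $|S_j|\ge2|\Im\varphi_j|\ge|P\Im g|$, and $S_j$ has no zeros in $\mathbb D$.

On the real diameter, $\varphi_j$ is monotone with derivative comparable to $P$, and $\eps|P|\ge1$. So for $0<y<1$ the subset of $\partial\mathbb D$ on which $|S_j|\le y$ has length at most $C\eps y$. With $Y=\max_j\log^-|S_j|$ we get
\begin{equation}\label{Y}
\int_{\partial\mathbb D}\log^-|S_j|\,|\dd g|\le C\eps,\qquad\int_{\partial\mathbb D}Y^2\,|\dd g|\le C\eps\log^2n .
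\end{equation}

\medskip\noindent\textbf{Step 2. Bound on the half-disc.}
We first show that $|r_j|\le e^{CB\sqrt n}$ for $|g|\le\eps$. The function $\log\frac{z(u)-z(v)}{u-v}$ is bounded, with bounded derivatives, for $|u|,|v|\le q$. It changes by $O(B/\sqrt n)$ when $z$ is replaced by $\tilde z$. Put $w=\tilde z(\lambda_j)=x_j+O(B/\sqrt n)$. Then \eqref{lin} gives
\[
\log|r_j|=\sum_k\log|w-y_k|-\sum_{k\ne j}\log|x_j-x_k|+O(B\sqrt n).
\]

Let $Q(w)=\int\log|w-x|\,\Gamma'(x)\,\dd x$. This function is Lipschitz on the complex plane, because $\Gamma'$ is $C^1$ with compact support. The first sum increases when $w$ is replaced by $w'=\Re w+\ii(|\Im w|+1/n)$. By the first estimate of Lemma \ref{pot}, which does not involve $c$, it is at most $\tilde NQ(w')+CB\sqrt n$. The second sum is at least
\[
\sum_k\ell(x_j-x_k)-C\ge NQ(x_j+\ii/n)-CB\sqrt n .
\]
The bound on $r_j$ follows.

Now $\hat K(u)/g=-2(gu)^2/(1+(gu)^2)$. Truncating the Taylor series of $\hat K(\lambda_j-\lambda_k)$ in the variable $g\lambda_j$ gives approximations of rank $i$ with entrywise error $C|g|(2t_0)^i$. By \eqref{phase} and Lemma \ref{sv},
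\begin{equation}\label{half}
\log|D(g)|\le C\big(B\sqrt n+Y(g)\big)^2\qquad(|g|\le\eps).
\end{equation}

\medskip\noindent\textbf{Step 3. Bound on a sector.}
Let $\Sigma=\{0<|g|\le\eps/2,\ |\arg g-\frac\pi2|\le\frac\pi3\}$. For $g\in\Sigma$ and $|gu|\le t_0$ we claim that
\[
\Big|\sin\Big(\varphi(u)+\frac{\pi d}2\Big)\Big|\ge\frac13\,|gP|^{1-d}.
\]
If $d=0$, or if $|gP|\ge1$, this follows from $|\Im g|\ge|g|/2$ and $|\sin y|\ge|\Im y|$. Otherwise $d=1$ and $|\varphi|\le1.1$, so $|\cos\varphi|\ge\cos1.1>\frac13$. In particular, $s$ has no zeros in the disc $|gu|\le t_0$.

Take $t$ with $2q|g|\le t\le t_0$. Evaluating the Fredholm series by residues shows that $D=\det(1-T)$, where $T$ acts on $L^2$ of the circle $|gu|=t$ by
\[
Tf(u)=\frac1{2\pi\ii}\oint\hat K(u-v)\,\frac{R(v)-R(\infty)}{s(v)}\,f(v)\,\dd v .
\]
Set $X=CB\sqrt n\,|g|/t$. On this circle, \eqref{lin} gives $|\log(v^dR(v))|\le X$, and \eqref{phase} gives $|s(v)|\ge C^{-1}|g||P|^{1-d}e^{-X}$. Using \eqref{hyp} when $d=0$, we obtain in both cases
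\[
\Big|\frac{R(v)-R(\infty)}{s(v)}\Big|\le\frac{Ce^{2X}}{\eps^2t}.
\]
The circle has length $2\pi t/|g|$, and $|\hat K(u-v)|\le C|g|t^2$ on it. Truncating the Taylor series in $gu$ as before,
\[
\mathsf s_{k+1}(T)\le C\eps^{-2}e^{2X}(2t)^{\max(k,2)}\qquad(k\ge0).
\]

We use this estimate twice. With $t=t_0$, Lemma \ref{sv} gives
\begin{equation}\label{sect}
\log|D(g)|\le A\,|g|^2/\eps^2+C_\eps\quad(g\in\Sigma),\qquad A:=CB^2n .
\end{equation}
At $g_*=\ii n^{-3/5}$ we take $t=Bn^{-1/10}$. Then $X$ is bounded and the trace norm of $T$ tends to zero. Hence $D(g_*)\to1$.

\medskip\noindent\textbf{Step 4. An interior point.}
Following Phragm\'en and Lindel\"of, consider the subharmonic function
\[
\psi(g)=\log|D(g)|-C_\eps-2A\Re(g^2)/\eps^2+n\Re\big((-2\ii g/\eps)^{3/2}\big),
\]
which is bounded above on $\Sigma$. On the two boundary rays, $\Re(g^2)=|g|^2/2$ and the last term vanishes. There $\psi\le0$ by \eqref{sect}. On the other hand,
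\[
\psi(g_*)\ge(2/\eps)^{3/2}n^{1/10}-C_\eps-1>0 .
\]
By the maximum principle, $\psi(g_1)>0$ at some $g_1\in\Sigma$ with $|g_1|=\eps/2$. Therefore $\log|D(g_1)|\ge-CB^2n$.

\medskip\noindent\textbf{Step 5. Return to real coupling.}
The product $D\prod_jS_j$ is holomorphic near $\overline{\mathbb D}$. Each $\log|S_j|$ equals its Poisson integral, since $S_j$ is holomorphic near $\overline{\mathbb D}$ and has no zeros in $\mathbb D$. Thus $\log|D(g_1)|$ is at most the integral of $\log|D|$ against the harmonic measure of $\mathbb D$ at $g_1$.

This measure has density at most $C/\eps$ on $\partial\mathbb D$, and at least $1/(C\eps)$ on $[0,\eps/2]$. By \eqref{Y} and \eqref{half}, the positive part of $\log|D|$ contributes at most $CB^2n$. Step 4 then gives $\int_0^{\eps/2}\log^-|D|\,\dd g\le C\eps B^2n$. Adding the first bound of \eqref{Y} for each $j$ completes the proof.
\end{proof}

\subsection{Sharpness of the constant}
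For the statements below, fix any sequence $n\to\infty$.

\begin{thm}[Lower bound]\label{LOW}
Let $\varrho$ have compact support and let $\mathcal O$ be the field or the density.
\begin{itemize}
\item[(i)] For each $\pi_0>0$ there is $c_1$ with the following property. If $c$ is uniformly distributed on a non-degenerate compact interval $J\subset[c_1,\infty)$, independently of the quantum numbers, then
\[
\lim_{T\to\infty}\limsup_n\PP(|M_n|>T)\le\pi_0 .
\]
\item[(ii)] There is $c_0$ such that, for Lebesgue-almost every $c>c_0$ and for every $T$,
\[
\limsup_n\PP(M_n\le-T)>0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
Put $\Lambda=\frac2n\log^-|D\prod_jS_j|$, and let $J\subset[2/\eps,\infty)$ be a compact interval. The square brackets in \eqref{master} are non-negative. On $\Omega_n^J$, and under \eqref{hyp}, Propositions \ref{EN} and \ref{AV} therefore give
\begin{equation}\label{last}
M_n\le U_n+C_JB^2+\Lambda\quad\text{for almost every }c\in J,\qquad\int_J\Lambda\,\dd c\le C_JB^2 .
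\end{equation}

For (i), recall that $\varpi\ne0$ almost surely. By Proposition \ref{conv} we can choose $\eps$ so that \eqref{hyp} fails with asymptotic probability at most $\pi_0$. Set $c_1=2/\eps$. Markov's inequality and \eqref{last} control the upper tail of $M_n$, and Theorem \ref{UP} controls the lower tail.

For (ii), choose $\eps\le\eps_0$ with $C_1\eps^2B_0\le b_0$, and set $c_0=2/\eps$. Let $E_n$ be the intersection of $\Omega_n^J$ with the event of Lemma \ref{tail} for a threshold $T'$. Then $\liminf\PP(E_n)>0$, and \eqref{hyp} holds on $E_n$. By \eqref{last} and Fatou's lemma,
\[
\liminf_n\E(\Lambda\mid E_n)<T'/4
\]
for all $c\in J$ outside a set of measure at most $4C_JB_0^2/T'$. For almost every such $c$, along a subsequence, $M_n\le-T'/2+C_JB_0^2$ with conditional probability at least $\frac12$. Letting $T'\to\infty$ shows that, for given $T$, the couplings in $J$ violating (ii) form a null set. A countable union over $T$ and $J$ finishes the proof.
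\end{proof}

\begin{cor}[No Fr\'echet limit]\label{NOF}
For almost every $c>c_0$ the following holds. If $-L^{-1}\log|\F|^2-a\log L$ is tight for some real $a$, then $a=\chi/\pi$. If it converges in law, the limit is unbounded from below. In particular, it does not converge to a Fr\'echet law for any $a$.
\end{cor}

\begin{proof}
Up to a constant, this variable equals $M_n/(2\pi)+(\chi/\pi-a)\log L$. Theorem \ref{UP} excludes tightness for $a<\chi/\pi$, and Theorem \ref{LOW}(ii) excludes it for $a>\chi/\pi$. For $a=\chi/\pi$, Theorem \ref{LOW}(ii) shows that a limit law charges every half-line $(-\infty,-T]$.
\end{proof}

\section{Concluding remarks}\label{sec:CON}

In this paper we have traced the scaling \eqref{EK} to a logarithmic gas. A quantum number occupied in exactly one of the two states carries a charge $\pm1$. There are about $2\chi n$ such charges, and their self-energy produces the term $L\log L$. Their mutual interaction is of order $L$ and does not self-average. In the impenetrable gas it gives the whole law of $M$.

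Three questions remain open at finite coupling. The first is the tightness of $M_n$ at every fixed $c$, including profiles of unbounded support. Our lower bound needs the functions $S_j$ to have no zeros in a complex half-neighbourhood of the couplings, and we secure this only through \eqref{hyp}. The second is the limit law, since our estimates allow $D$ to contribute at order $L$. The third concerns the sampling. Theorem \ref{UP} passes to every ensemble contiguous to ours, but we have not checked contiguity for the interacting Gibbs measure.

\begin{thebibliography}{LMVR19}

\bibitem[CCS07]{CCS} J.-S. Caux, P. Calabrese and N. A. Slavnov. One-particle dynamical correlations in the one-dimensional Bose gas. \emph{J. Stat. Mech.}, P01008, 2007. arXiv:cond-mat/0611321.

\bibitem[Deu91]{De} J. M. Deutsch. Quantum statistical mechanics in a closed system. \emph{Phys. Rev. A}, 43:2046, 1991.

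\bibitem[DM83]{DM} E. B. Dynkin and A. Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.}, 11:739, 1983.

\bibitem[DP15]{DP} J. De Nardis and M. Panfil. Density form factors of the 1D Bose gas for finite entropy states. \emph{J. Stat. Mech.}, P02019, 2015. arXiv:1411.4537.

\bibitem[EK24]{EK} F. H. L. Essler and A. J. J. M. de Klerk. Statistics of matrix elements of local operators in integrable models. \emph{Phys. Rev. X}, 14:031048, 2024. Equation numbers refer to arXiv:2307.12410v1.

\bibitem[H\'aj64]{Ha} J. H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35:1491, 1964.

\bibitem[Her83]{He} M. R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.}, 58:453, 1983.

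\bibitem[KKS97]{KKS} T. Kojima, V. E. Korepin and N. A. Slavnov. Determinant representation for dynamical correlation functions of the quantum nonlinear Schr\"odinger equation. \emph{Commun. Math. Phys.}, 188:657, 1997.

\bibitem[Kor82]{Ko} V. E. Korepin. Calculation of norms of Bethe wave functions. \emph{Commun. Math. Phys.}, 86:391, 1982.

\bibitem[LL63]{LL} E. H. Lieb and W. Liniger. Exact analysis of an interacting Bose gas I. \emph{Phys. Rev.}, 130:1605, 1963.

\bibitem[LMVR19]{LMVR} T. LeBlond, K. Mallayya, L. Vidmar and M. Rigol. Entanglement and matrix elements of observables in interacting integrable systems. \emph{Phys. Rev. E}, 100:062134, 2019.

\bibitem[OSI26]{OSI} P. Orlov, R. Sharipov and E. Ilievski. Multiscale structure of eigenstate thermalization. arXiv:2605.08079, 2026.

\bibitem[PC15]{PC} L. Piroli and P. Calabrese. Exact formulas for the form factors of local operators in the Lieb--Liniger model. \emph{J. Phys. A}, 48:454002, 2015.

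\bibitem[RA25]{RA} F. Rottoli and V. Alba. Eigenstate Thermalization Hypothesis (ETH) for off-diagonal matrix elements in integrable spin chains. arXiv:2505.23602, 2025.

\bibitem[Sla90]{Sl} N. A. Slavnov. Nonequal-time current correlation function in a one-dimensional Bose gas. \emph{Theor. Math. Phys.}, 82:273, 1990.

\bibitem[SPCI12]{SPCI} A. Shashi, M. Panfil, J.-S. Caux and A. Imambekov. Exact prefactors in static and dynamic correlation functions of 1D quantum integrable models. \emph{Phys. Rev. B}, 85:155136, 2012.

\bibitem[Sre99]{Sr} M. Srednicki. The approach to thermal equilibrium in quantized chaotic systems. \emph{J. Phys. A}, 32:1163, 1999.

\bibitem[SS75]{SS} E. Seiler and B. Simon. An inequality among determinants. \emph{Proc. Natl. Acad. Sci. USA}, 72:3277, 1975.

\bibitem[YY69]{YY} C. N. Yang and C. P. Yang. Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction. \emph{J. Math. Phys.}, 10:1115, 1969.

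\end{thebibliography}

\appendix

\section{Conditioned Bernoulli variables}\label{app}

In this appendix we prove Lemma \ref{cond}. A Bernoulli variable $\eta$ of mean $p$ satisfies
\begin{equation}\label{ber}
|\E e^{\ii y\eta}|\le\exp\big(-2p(1-p)\sin^2(y/2)\big).
\end{equation}
Let $X=n^{-1/2}\sum f(m/n)(\eta_m-p_m)$. By Fourier inversion,
\[
2\pi\sqrt n\;\E_0\big[e^{\ii X};\ \textstyle\sum\eta_m=N\big]=\displaystyle\int_{|y|\le\pi\sqrt n}\E_0\exp\Big(\ii X+\frac{\ii y}{\sqrt n}\big(\textstyle\sum\eta_m-N\big)\Big)\,\dd y .
\]
Since $N-\sum p_m=O(1)$, the integrand converges to $\exp\big(-\frac12\int(f+y)^2\varrho(1-\varrho)\big)$. By \eqref{ber} it is dominated by $Ce^{-y^2/C}$. Integrating over $y$ and dividing by the same expression for $f=0$ proves (iii).

The case $f=0$ shows that $\sqrt n\,\PP_0(\sum\eta_m=N)\to(2\pi\chi)^{-1/2}$. The same holds for $\tilde\eta$, and (i) follows.

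Finally, the sum of $p_m(1-p_m)$ over one residue class modulo $3$ is asymptotic to $\chi n/3$. By \eqref{ber} and Fourier inversion, the sum of the $\eta_m$ over that class takes any given value with $\PP_0$-probability at most $C/\sqrt n$, and likewise for $\tilde\eta$. The variables in the other two classes therefore have a bounded density under $\PP$ with respect to $\PP_0$. This proves (ii).

\end{document}
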